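\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exs}[theo]{Examples}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
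\newcommand{\M}{\overline{\mathrm M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\textbf{Exceptional points of a Wiener integral:\\ a general dimension formula, slow points and differentiability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exceptional points of the integral $Y=\int f\,\dd X$ of a deterministic function against a set-indexed Lévy process. Call a property of a point \emph{local} if it can be decided from $o(n)$ bits of information about the noise at distance $2^{-n}$, for large $n$. We prove that the set of points with any given local property has an almost surely constant Hausdorff dimension, equal to the best bound that the first moment method gives. Nothing is assumed about the Lévy-Khintchine triplet $(b,\sigma^2,\nu)$, and $f$ only has to be integrable.

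We deduce a necessary and sufficient condition on the triplet for a real Lévy process to have slow points with a given modulus, and another one for it to be differentiable somewhere. For instance, a symmetric Lévy process has points of differentiability if and only if $\sigma=0$ and $\int_{\eps<|x|\ls1}|x|\,\nu(\dd x)=o(\log(1/\eps))$. On the line, we also compute the dimension of the set of slow points of $Y$ for symmetric $X$ and arbitrary $f$.
\end{abstract}

\tableofcontents

\bigskip

What a process does at a fixed time says little about what it does at exceptional times. Brownian motion is the model case. It is nowhere differentiable (Paley, Wiener and Zygmund \cite{PWZ}), and its increments are nowhere $o(\sqrt h)$ (Dvoretzky \cite{Dv}). Yet it has \emph{slow points}, where they are $\bigO(\sqrt h)$ (Kahane \cite{Ka}). The best constant was found by Davis \cite{Da} and by Greenwood and Perkins \cite{GP}. The dimensions of the sets of slow and fast points were computed by Perkins \cite{Pe} and by Orey and Taylor \cite{OT}. Marsalle \cite{Ma} studied the same questions for local times.

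\medskip

For a general Lévy process, the Hölder exponent at a fixed time is due to Blumenthal and Getoor \cite{BG} and Pruitt \cite{Pr}. Jaffard \cite{Ja} determined it at all times and obtained the multifractal spectrum; see also \cite{Ba,DJ}. Durand \cite{Du} described the sets where a given modulus of continuity fails. Hannebicque and Herbin \cite{HH} considered the integral
\[ Y_A=\int_A f\,\dd X \]
against a set-indexed Lévy process $X$, and asked how the regularity of $Y$ results from $f$ and $X$. They bounded its Hölder exponents at a fixed point, and observed that multifractality prevents their lower bound from holding at all points at once.

Two problems remain. The first is to measure the exceptional sets of $Y$ when neither stationarity nor scaling is available. The second is to go beyond exponents. For example, exponents do not tell whether a Lévy process of Blumenthal-Getoor index $1$ is differentiable anywhere. To our knowledge, the nowhere differentiable Lévy processes had not been characterized.

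\medskip

Our main result (Theorem \ref{theo:main}) treats all local properties at once. The usual upper bound for the dimension of an exceptional set comes from covering the property by pairs $(C_i,G_i)$, where $C_i$ is a small cell and $G_i$ is an event describing the noise around it. We show that this bound is always attained: with probability one,
\begin{equation}\label{intro:main}
\dim\{t: t\text{ has the property}\}=\inf\Big\{s\gs0:\ \inf_{\text{coverings}}\sum_i|C_i|^s\,\Pb(G_i)=0\Big\},
\end{equation}
where $|C_i|$ is the scale of $C_i$. The property may be an arbitrary Borel condition on the coded noise. Hölder singularity sets are covered, and so are, on the line, fast and slow points with prescribed constants.

If the cells of a tree carried independent variables, (\ref{intro:main}) would belong to the theory of tree-indexed processes of Hawkes \cite{Ha}, Evans \cite{Ev}, Lyons \cite{Ly} and Pemantle and Peres \cite{PP}. We borrow from it the idea of working on a tree of positions and values. For limsup sets, general results are in Khoshnevisan, Peres and Xiao \cite{KPX}, and recent ones on inhomogeneous random coverings are in \cite{AM,JMS}. The new difficulty here is that the noise seen by one point at a coarse scale contains all the fine scales of its neighbors. We deal with it through a recursion on high moments (Lemma \ref{lem:moments}).

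\medskip

We then evaluate (\ref{intro:main}) for slow points. Let
\begin{equation}\label{intro:Psi}
\Psi(r)=\frac{\sigma^2}{r^2}+\int_\R\Big(1\wedge\frac{x^2}{r^2}\Big)\nu(\dd x).
\end{equation}
A symmetric Lévy process has a point $t$ where $X_{t+h}-X_t=\bigO(w(|h|))$ if and only if
\begin{equation}\label{intro:slow}
\int_\eps^1\Psi(w(h))\,\dd h=\bigO\big(\log(1/\eps)\big)\quad\text{as }\eps\to0^+,
\end{equation}
and the same holds with $o$ on both sides. Theorem \ref{theo:line} gives the criterion without symmetry. Theorem \ref{theo:diff} characterizes the Lévy processes that are differentiable somewhere. Some of them have unbounded variation. The points of differentiability always form a set of dimension one when they exist, and the derivative takes the same deterministic value at all of them.

\medskip

In Section \ref{sec:frame}, we define local sets and check that the usual regularity criteria lead to such sets. In Section \ref{sec:dim}, we prove the dimension formula. In Section \ref{sec:small}, we estimate the probability of a small oscillation in terms of $f$ and the triplet. In Section \ref{sec:slow}, we combine the two to study slow points and differentiability, and we end with examples.

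\medskip

Notations: $(\Omega,\F,\Pb)$ is complete and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The Hausdorff dimension is $\dim$, with $\dim\varnothing=0$. The \emph{upper mean} of a sequence $(x_n)$ in $[0,\infty]$ is
\[ \M(x_n)=\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{j=k}^nx_j. \]
The limit in $k$ only serves to discard finitely many infinite terms.

\section{Framework}\label{sec:frame}

\subsection{Noise and grids}

Let $(\T,d)$ be a complete separable metric space with a Borel measure $m$ which is finite on bounded sets. Let $X$ be a set-indexed Lévy process \cite{HM,HH}, seen as an independently scattered random measure with
\[ \log\E\big[e^{iz\Delta X_B}\big]=m(B)\Big(ibz-\frac{\sigma^2z^2}2+\int_\R\big(e^{izx}-1-izx\one_{|x|\ls1}\big)\nu(\dd x)\Big). \]
Let $f:\T\to\R$ be integrable on bounded sets in the sense of Rajput and Rosiński \cite{RR}, and put $\Delta Y_B=\int_Bf\,\dd X$. For a Borel set $B$, let $\F_B$ be the completed $\sigma$-algebra generated by the $\Delta X_{B'}$ with $B'\subseteq B$. Section \ref{sec:dim} uses only two facts about the noise: $\F_B$ increases with $B$, and the $\sigma$-algebras of pairwise disjoint sets are independent.

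\begin{de}[Grid]\label{de:grid}
A \emph{grid} on a Borel set $U\subseteq\T$ is a sequence $(\D_n)_{n\gs0}$ of finite Borel partitions of $U$, each refining the previous one, with $\D_0=\{U\}$, together with a Borel set $V(C)\subseteq\T$ for each \emph{cell} $C\in\D_n$. We require the following for some integer $\kappa\gs2$ and all $n$.
\begin{enumerate}
\item (Nesting). A cell has at most $\kappa$ children, and $V(C)\subseteq V(C^-)$, where $C^-$ is the parent of $C$.
\item (Scale). The cells of $\D_n$ have diameter at most $\kappa2^{-n}$, and a set of diameter at most $2^{-n}$ meets at most $\kappa$ of them.
\item (Bounded overlap). $\D_n$ can be divided into $\kappa$ classes, in each of which the sets $V(C)$ are pairwise disjoint.
\end{enumerate}
For $n\gs1$, the \emph{shell} of $C\in\D_n$ is $S(C)=V(C^-)\setminus V(C)$. The cell of $\D_n$ containing $t$ is denoted by $C_n(t)$.
\end{de}

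Cells of different generations are regarded as different, even if they are equal as sets.

\begin{exs}\
\begin{enumerate}[$\diamond$]
\item The \emph{dyadic grid}: $\T=\R^N$ with the maximum norm, $U=(0,1]^N$, $\D_n$ consists of the left-open dyadic cubes of side $2^{-n}$, and $V(C)$ is the union of $C$ and its $3^N-1$ neighbors in $\R^N$. A shell of generation $n$ is a union of $6^N-3^N$ dyadic cubes of side $2^{-n}$.
\item Any compact doubling metric space carries a grid. Take the nested partitions of \cite{KRS} with ratio $1/4$, repeat each of them twice, and let $V(C)$ be the $2^{-n}$-neighborhood of $C\in\D_n$.
\end{enumerate}
\end{exs}

\subsection{Local sets}

\begin{de}[Coding]
A \emph{coding} is a family of random variables $\xi_C$, for $C\in\D_n$ and $n\gs1$, such that $\xi_C$ is $\F_{S(C)}$-measurable and takes its values in a finite set $\Sigma_n$, where
\begin{equation}\label{eq:bits}
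\log\#\Sigma_n=o(n).
\end{equation}
The \emph{code} of $t\in U$ is $\xi(t)=(\xi_{C_n(t)})_{n\gs1}$, an element of $\Sigma=\prod_{n\gs1}\Sigma_n$.
\end{de}

\begin{de}[Local set]
A Borel set $\PP\subseteq U\times\Sigma$ is a \emph{tail set} if the relation $(t,a)\in\PP$ is unaffected by changing finitely many terms of $a$. A \emph{local set} is a random set of the form
\begin{equation}\label{eq:F}
F=\{t\in U:(t,\xi(t))\in\PP\},
\end{equation}
where $\xi$ is a coding and $\PP$ is a tail set.
\end{de}

Local sets are stable under complement and under intersection with deterministic Borel sets. They are also stable under countable unions. Indeed, countably many codings can be merged: use the $k$-th one only from a generation $n_k\gs k$ beyond which its alphabets satisfy $\log\#\Sigma_n\ls2^{-k}n$.

\subsection{Regularity criteria}\label{subsec:criteria}

Here and in Sections \ref{sec:small} and \ref{sec:slow}, we use the dyadic grid and $m$ is the Lebesgue measure on $\R^N$. A \emph{box} is a product of bounded left-open intervals. We take the version of $Y$ which is right-continuous with limits in every orthant \cite{AMSW}, and set
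\[ \osc(B)=\sup\{|\Delta Y_R|:R\text{ is a box contained in }B\}. \]
This is finite for bounded $B$, and $\F_B$-measurable when $B$ is a dyadic cube. The set $\Pi$ of point-mass jumps of $Y$ is countable. For $t\notin\Pi$, the closed balls satisfy $\osc(B(t,h))\to0$ as $h\to0^+$.

\begin{de}[Moduli and slow points]
A \emph{modulus} is a function $w:(0,\infty)\to(0,\infty)$ such that, for some $0<\gamma_0\ls\gamma_1$,
\[ \forall h>0,\ \forall x\gs1,\quad x^{\gamma_0}\ls w(xh)/w(h)\ls x^{\gamma_1}. \]
We write $w_n=w(2^{-n})$ and
\[ \ell_w(t)=\limsup_{h\to0^+}\frac{\osc(B(t,h))}{w(h)},\qquad \Sl_w=\{t:\ell_w(t)<\infty\},\qquad \Sl^0_w=\{t:\ell_w(t)=0\}. \]
The elements of $\Sl_w$ are the \emph{$w$-slow points}.
\end{de}

Any regularly varying function of positive index is equivalent at $0$ to a modulus. The Hölder exponent is $\alpha_Y(t)=\liminf_{h\to0^+}\log\osc(B(t,h))/\log h$. It is the analog for boxes of the localized exponent of \cite{HH}. For $N=1$, $\Sl_w$ and $\Sl_w^0$ are the sets where $Y_{t+h}-Y_t$ is $\bigO(w(|h|))$ and $o(w(|h|))$ respectively.

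Let $O_n(t)$ be the largest oscillation among the $6^N-3^N$ cubes that make up $S(C_n(t))$.

\begin{lem}\label{lem:shell}
There is a constant $K=K(N,w)$ such that for all $t\in U\setminus\Pi$,
\[ K^{-1}\limsup_{n\to\infty}\frac{O_n(t)}{w_n}\ls\ell_w(t)\ls K\limsup_{n\to\infty}\frac{O_n(t)}{w_n}. \]
\end{lem}

\begin{proof}
We have $S(C_n(t))\subseteq B(t,2^{2-n})$ and $B(t,2^{-n})\subseteq V(C_n(t))$. Cut a box contained in $V(C_n(t))$ along the cubes of the later shells. Since $t\notin\Pi$, the increment of the central remainder tends to $0$. Hence
\begin{equation}\label{eq:shell}
O_n(t)\ls\osc(B(t,2^{2-n}))\qquad\text{and}\qquad\osc(B(t,2^{-n}))\ls6^N\sum_{j>n}O_j(t).
\end{equation}
It remains to note that $w_{n-1}\ls2^{\gamma_1}w_n$ and $\sum_{j>n}w_j\ls w_n/(2^{\gamma_0}-1)$.
\end{proof}

No point of $\Pi$ is slow. For $N=1$ and $t\in\Sl_w$, let $L_w(t)\in\R^4$ consist of the upper and lower limits of $(Y_{t+h}-Y_t)/w(|h|)$ as $h\to0^+$ and as $h\to0^-$.

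\begin{prop}[Regularity is local]\label{prop:local}
On $U\setminus\Pi$, each of the following sets coincides with a local set, for any modulus $w$ and any Borel set $B$:
\[ \Sl_w,\qquad\Sl_w^0,\qquad\{t:(t,\alpha_Y(t))\in B\},\qquad\text{and, if }N=1,\quad\{t\in\Sl_w:(t,L_w(t))\in B\}. \]
\end{prop}

\begin{proof}
To \emph{record} a number at generation $n$ means to truncate it to $[-n^2,n^2]$ and round it to a multiple of $1/n$. This takes $\bigO(\log n)$ bits. By Lemma \ref{lem:shell}, recording $O_n(t)/w_n$ is enough for the first two sets. By (\ref{eq:shell}), $\alpha_Y(t)=\liminf_n(-\log_2O_n(t))/n$, so recording $-\log_2O_n(t)$ is enough for the third.

For the last set, cut each of the three intervals of the shell into $\lceil\sqrt n\,\rceil$ equal pieces. In addition to $O_n(t)/w_n$, record for each piece $(x,y]$ the final value, the supremum and the infimum of $(Y_u-Y_x)/w_n$ for $u\in[x,y]$. This takes $\bigO(\sqrt n\log n)$ bits. If $t\in\Sl_w$, no truncation occurs for large $n$. Up to sign, $Y_x-Y_t$ is the sum of the increments over the pieces lying between $t$ and $x$. It is therefore known with an error $\bigO(\sum_{j\gs n}w_j/\sqrt j)=o(w_n)$. Moreover, $w(|u-t|)$ is constant on each piece up to a factor $1+o(1)$. So $L_w(t)$ is a Borel function of $t$ and of the records, and finitely many records do not affect it.
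\end{proof}

\section{Dimension of local sets}\label{sec:dim}

In this section, we fix an arbitrary grid and a coding $\xi$.

\subsection{The dimension formula}

A \emph{pattern} of length $|v|=n\gs0$ is a tuple $v=(C;a_1,\dots,a_n)$ with $C\in\D_n$ and $a_j\in\Sigma_j$. It is \emph{realized} if $\xi_{C_j}=a_j$ for all $1\ls j\ls n$, where $C_j\in\D_j$ is the ancestor of $C$. The shells $S(C_j)$ are disjoint, so this happens with probability
\[ p(v)=\prod_{j=1}^n\Pb(\xi_{C_j}=a_j). \]
Let $[v]$ be the set of all $(t,a)\in C\times\Sigma$ such that $a$ begins with $a_1,\dots,a_n$.

\begin{de}[First moment exponent]
For $\PP\subseteq U\times\Sigma$ and $s\in\R$, let
\[ \HH^s(\PP)=\inf\Big\{\sum_i2^{-s|v_i|}p(v_i):\PP\subseteq\bigcup_i[v_i]\Big\}\qquad\text{and}\qquad\Dim\PP=\sup\{s\in\R:\HH^s(\PP)>0\}, \]
with $\sup\varnothing=-\infty$.
\end{de}

The number $\Dim\PP$ is deterministic and may be negative. The set function $\HH^s$ is countably subadditive and nonincreasing in $s$.

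\begin{theo}[Dimension of local sets]\label{theo:main}
Let $\PP$ be a tail set and let $F$ be the local set (\ref{eq:F}).
\begin{enumerate}
\item If $\Dim\PP<0$, then $F=\varnothing$ almost surely.
\item If $\Dim\PP\gs0$, then $\dim F=\Dim\PP$ almost surely.
\item If $\Dim\PP>0$, it is the supremum of those $s$ for which $\PP$ carries a nonzero Borel measure $\eta$ with
\begin{equation}\label{eq:frostman}
\eta[v]\ls2^{-s|v|}p(v)\quad\text{for every pattern }v.
\end{equation}
\end{enumerate}
\end{theo}

Condition (\ref{eq:frostman}) is an entropy balance. At each generation $n$, the information $-\log_2\eta(C\times\Sigma)$ in the position must exceed by $sn$ the log-likelihood ratio of the code under $\eta$ against its law under $\Pb$. When $\Dim\PP=0$, the theorem does not decide whether $F$ is empty.

\paragraph{Proof of the upper bound}

This part does not use the tail property. Let $s\gs0$ satisfy $\HH^s(\PP)=0$. If the $[v_i]$ cover $\PP$, then the cells $C_i$ of the realized patterns $v_i$ cover $F$, and
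\[ \E\Big[\sum_{v_i\text{ realized}}\operatorname{diam}(C_i)^s\Big]\ls\kappa^s\sum_i2^{-s|v_i|}p(v_i), \]
with $0^0=1$. Choose a sequence of coverings for which the right-hand sides are summable. Then the random sums tend to $0$ almost surely. So $\dim F\ls s$ if $s>0$, and $F=\varnothing$ if $s=0$. \qed

\paragraph{Proof of the lower bound}

A measure satisfying (\ref{eq:frostman}) gives $\HH^s(\PP)\gs\eta(\PP)>0$, for any real $s$. The next lemma gives the converse, and hence statement 3. From now on, fix $s>0$ with $\HH^s(\PP)>0$. We have to show that $\dim F\gs s$ almost surely.

\begin{lem}\label{lem:frostman}
The set $\PP$ carries a nonzero measure $\eta$ which satisfies (\ref{eq:frostman}) and has the following property. If $v_0,v_1,\dots$ are patterns of lengths $0,1,\dots$, each extending the previous one, and if $\eta[v_n]>0$ for all $n$, then $\bigcap_n[v_n]$ is a point of $\PP$.
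\end{lem}

\begin{proof}
We use Frostman's lemma in the following form (Howroyd \cite{Ho}; see also \cite[Chapter 8]{Mat}). If a Borel subset of a compact metric space has positive one-dimensional Hausdorff measure, then it has a compact subset carrying a nonzero measure which gives each set a mass at most its diameter.

The patterns with $p(v)>0$ form a locally finite tree. The weight $\phi(v)=2^{-s|v|}p(v)$ decreases to $0$ along each branch. Define the distance between two branches as the weight of their last common vertex. This makes the set of branches a compact ultrametric space.

Remove from $\PP$ the sets $[v]$ with $p(v)=0$, which does not change $\HH^s(\PP)$. The map sending $(t,a)$ to its sequence of patterns is Borel and injective. It is therefore a Borel isomorphism from what remains of $\PP$ onto a Borel set $\PP'$ of branches. Any set of at least two branches passes through a common vertex whose weight is its diameter. A single branch passes through vertices of arbitrarily small weight. So the one-dimensional Hausdorff measure of $\PP'$ is at least $\HH^s(\PP)$.

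Take for $\eta$ the pull-back of the measure given by Frostman's lemma. The branches through $v$ form a set of diameter at most $\phi(v)$, which gives (\ref{eq:frostman}). The last property holds because the support is a compact subset of $\PP'$.
\end{proof}

Fix $n$. For a pattern $u$ of length $j\ls n$, with cell $C$, define
\[ Z_u=2^{sj}\sum_v\frac{\eta[v]}{p(v)}\,\one\{\text{the symbols of }v\text{ of ranks }j+1,\dots,n\text{ are realized}\}, \]
where $v$ runs over the extensions of $u$ of length $n$, and $0/0=0$. Then
\begin{equation}\label{eq:mean}
Z_u\text{ is }\F_{V(C)}\text{-measurable}\qquad\text{and}\qquad\E[Z_u]=2^{sj}\,\eta[u]/p(u)\ls1.
\end{equation}

A direct second moment computation is not available. A very unlikely symbol of one cell may be strongly correlated with the variables $Z_u$ of a nearby cell, and we know nothing about this correlation. We argue instead that among many independent variables of bounded mean, only a few can be large. This is in the spirit of Hoffmann-Jørgensen's inequality \cite{HJ}.

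\begin{lem}[High moments]\label{lem:moments}
For all $q\gs1$ and $\eps>0$, there is a constant $K$, independent of $n$, such that $\|Z_u\|_q\ls K2^{\eps|u|}$ whenever $|u|\ls n$.
\end{lem}

\begin{proof}
We may assume that $q$ is an integer with $\kappa^{1/q}\ls2^{s/2}$. Put $k=\kappa(q+1)$. Choose an integer $l\gs1$ with $k2^{-sl/2}\ls1/2$, and put $L=\kappa^l$. Let
\[ M_j=\max_{|u|=j}\|Z_u\|_q\qquad\text{and}\qquad A_j=\prod_{i=j+1}^{j+l}\#\Sigma_i. \]
If $j>n-l$, then $M_j\ls L$. Indeed, the sum defining $Z_u$ has at most one nonzero term per cell of $\D_n$, and each term is at most $2^{-sn}$ by (\ref{eq:frostman}).

Now let $|u|=j\ls n-l$. Let $D$ run over the descendants in $\D_{j+l}$ of the cell of $u$. There are at most $L$ of them. Let $u_D$ be the random pattern with cell $D$ obtained by extending $u$ with the symbols that are actually realized. Then
\begin{equation}\label{eq:recursion}
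Z_u=2^{-sl}\sum_DZ_{u_D}.
\end{equation}
We bound the terms of this sum in two ways.

First, $u_D$ depends only on shells disjoint from $V(D)$. Conditioning on $u_D$ gives $\|Z_{u_D}\|_q\ls M_{j+l}$, and hence
\begin{equation}\label{eq:max}
\Big\|\max_DZ_{u_D}\Big\|_q\ls L^{1/q}M_{j+l}\ls2^{sl/2}M_{j+l}.
\end{equation}

Second, $Z_{u_D}\ls T_D$, where $T_D$ is the sum of the $Z_{u'}$ over all extensions $u'$ of $u$ with cell $D$. By (\ref{eq:mean}), $T_D$ is $\F_{V(D)}$-measurable and $\E[T_D]\ls A_j$. Let $T^*$ be the $k$-th largest of the $T_D$, or $0$ if there are fewer than $k$ of them. If $T^*>x$, then $q+1$ of the cells with $T_D>x$ belong to the same class of Definition \ref{de:grid}. Within a class, the $T_D$ are independent. So Markov's inequality and a union bound give
\[ \Pb(T^*>x)\ls(LA_j/x)^{q+1},\qquad\text{whence}\qquad\|T^*\|_q\ls(q+1)^{1/q}LA_j\ls2LA_j. \]

Fewer than $k$ cells satisfy $T_D>T^*$. Therefore $\sum_DZ_{u_D}\ls LT^*+k\max_DZ_{u_D}$. With (\ref{eq:recursion}) and (\ref{eq:max}), this yields
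\[ M_j\ls2L^2A_j+\tfrac12M_{j+l}. \]
Iterating, we get $M_j\ls L+2L^2\sum_{i\gs0}2^{-i}A_{j+il}$. We may assume that $\eps l<1$. By (\ref{eq:bits}), $A_j=\bigO(2^{\eps j})$, and the lemma follows.
\end{proof}

We can now build a measure on $F$. For $C\in\D_j$, let $u(C)$ be the realized pattern with cell $C$. For $n\gs j$, put
\[ \mu_n(C)=2^{-sj}Z_{u(C)}=\sum_{D}\frac{\eta[u(D)]}{p(u(D))}, \]
where $D$ runs over the descendants of $C$ in $\D_n$. For $j<n$, the mass $\mu_n(C)$ is the sum of the masses of the children of $C$. It vanishes on the event $\{\eta[u(C)]=0\}$, and $\E[\mu_n(U)]=\eta(\PP)$. Since $u(C)$ is independent of $\F_{V(C)}$, Lemma \ref{lem:moments} gives $\|\mu_n(C)\|_q\ls K2^{-(s-\eps)j}$.

By a diagonal argument, there is a subsequence along which every $\mu_n(C)$ converges weakly in $L^2(\Omega)$ to some $\mu(C)\gs0$. All the properties above pass to the limit. In particular, for all $q\gs1$ and $\eps>0$,
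\begin{equation}\label{eq:mu}
\E[\mu(U)]=\eta(\PP)>0\qquad\text{and}\qquad\forall C\in\D_j,\quad\|\mu(C)\|_q\ls K2^{-(s-\eps)j}.
\end{equation}

Almost surely, $\mu$ defines a measure on the space of nested sequences of cells $(C_j)$. For $\mu$-almost every such sequence, $\mu(C_j)>0$ for all $j$, so $\eta[u(C_j)]>0$ for all $j$. By Lemma \ref{lem:frostman}, there is then a point $t\in\bigcap_jC_j$ with $(t,\xi(t))\in\PP$. Since $t\mapsto(C_j(t))_j$ is a Borel isomorphism onto its image, $\mu$ is a Borel measure on $U$ carried by $F$.

By (\ref{eq:mu}), the probability that $\mu(C)>2^{-(s-2\eps)j}$ for some $C\in\D_j$ is at most $\kappa^jK^q2^{-\eps qj}$. This is summable in $j$ if $q$ is large. The Borel-Cantelli lemma and the mass distribution principle show that, almost surely,
\begin{equation}\label{eq:positive}
\dim(F\cap C)\gs s\quad\text{for every cell }C\text{ with }\mu(C)>0.
\end{equation}

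It remains to pass from positive probability to probability one. Let $G_C=\{\dim(F\cap C)\gs s\}$. Since $\PP$ is a tail set, $F\cap C$ is determined by the symbols of the strict descendants of $C$. The configurations of those symbols for which $G_C$ holds form an analytic set: for each rational $s'<s$, one asks for a measure of finite $s'$-energy which charges a section of a Borel set. Hence $G_C\in\F_{V(C)}$.

Take $\eps<s/2$ and $q>1$ with $\kappa^{1/q}\ls2^{s/2}$. By (\ref{eq:mu}), (\ref{eq:positive}) and Hölder's inequality,
\[ \eta(\PP)\ls K2^{-(s-\eps)j}\sum_{C\in\D_j}\Pb(G_C)^{1-1/q}\ls K2^{-(s/2-\eps)j}\Big(\sum_{C\in\D_j}\Pb(G_C)\Big)^{1-1/q}. \]
So $\sum_{C\in\D_j}\Pb(G_C)\to\infty$. One of the $\kappa$ classes carries at least a fraction $1/\kappa$ of this sum, and its events are independent. Thus
\[ \Pb(\dim F<s)\ls\exp\Big(-\frac1\kappa\sum_{C\in\D_j}\Pb(G_C)\Big)\underset{j\to\infty}{\longrightarrow}0. \]
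This completes the proof of Theorem \ref{theo:main}. \qed

\subsection{Conditions imposed at all small scales}

\begin{cor}\label{cor:product}
On the dyadic grid, suppose that each $C\in\D_n$, $n\gs1$, is given an event $G_C\in\F_{S(C)}$ of probability $e^{-x_n}$, with $x_n\in[0,\infty]$. Let $F$ be the set of those $t\in U$ for which $G_{C_n(t)}$ occurs for all large $n$, and let $s^*=N-\M(x_n)/\log2$. Almost surely, $F=\varnothing$ if $s^*<0$, and $\dim(F\cap C)=s^*$ for every cell $C$ if $s^*\gs0$.
\end{cor}

\begin{proof}
Take $\xi_C=\one_{G_C}$ and fix a cell $C$. Then $F\cap C$ corresponds to $\PP=\bigcup_k\PP_k$, where $\PP_k=C\times\{a:a_j=1\text{ for }j\gs k\}$. Covering $\PP_k$ by patterns of length $n\gs k$ gives
\[ \HH^s(\PP_k)\ls2^{(N-s)n}\exp\Big(-\sum_{j=k}^nx_j\Big). \]
If $s>s^*$, the right-hand side has lower limit $0$ for every $k$, so $\HH^s(\PP)=0$.

If $s<s^*$, it is bounded below in $n$ for some $k$. Choose $t$ uniformly in $C$, give the first $k-1$ symbols their law under $\Pb$, and set the others equal to $1$. A multiple of the resulting measure satisfies (\ref{eq:frostman}). Hence $\Dim\PP=s^*$.
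\end{proof}

\section{Probability of a small oscillation}\label{sec:small}

To apply Theorem \ref{theo:main} to slow points, we need estimates of the cost
\[ \Phi(B,r)=-\log\Pb\big(\osc(B)\ls r\big). \]
In this section, $N=1$. For Lévy processes, estimates of this kind go back to Pruitt \cite{Pr}, and the use of an Esscher transform to handle the drift is due to Aurzada and Dereich \cite{AD}. We prove the forms we need, since we also have to treat integrals.

\subsection{Two general estimates}

Let $Y^r$ be the process $Y$ with its jumps of modulus larger than $r$ removed. It is independent of the removed jumps. For a bounded interval $I$, let $g(I,r)$ be the mean number of removed jumps in $I$, and let $k(I,r)=r^{-2}\Var(\Delta Y^r_I)$. With $\Psi$ as in (\ref{intro:Psi}) and $\Psi(\infty)=0$,
\begin{equation}\label{eq:gk}
g(I,r)+k(I,r)=\int_I\Psi\big(r/|f(u)|\big)\,\dd u.
\end{equation}

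\begin{lem}\label{lem:lower}
$\Phi(I,r)\gs g(I,r)+(k(I,r)-4)_+/100$.
\end{lem}

\begin{proof}
If $\osc(I)\ls r$, then no jump is removed in $I$, which has probability $e^{-g(I,r)}$. The oscillation of $Y^r$ must also be at most $r$.

The interval $I$ contains $\lfloor k(I,r)/4\rfloor$ disjoint intervals $J$ with $k(J,r)=4$. Let $W$ be the difference of two independent copies of $\Delta Y^r_J$. Then $\E[W^2]=8r^2$. The fourth cumulant of $W$ is at most $8r^4$, so $\E[W^4]\ls200r^4$. The Paley-Zygmund inequality gives $\Pb(W^2>4r^2)\gs0.08$. Therefore $\Pb(|\Delta Y_J^r|\ls r)\ls\sqrt{0.92}\ls e^{-1/25}$, and the increments over the intervals $J$ are independent.
\end{proof}

\begin{lem}\label{lem:confine}
Let $M$ be a centered process on $[0,h]$ with $M_0=0$, independent increments, absolutely continuous characteristics and jumps bounded by $r$. For $R\gs4r$,
\[ \Pb\Big(\sup_{[0,h]}|M|\ls R\Big)\gs\exp\big(-24\Var(M_h)/R^2\big). \]
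\end{lem}

\begin{proof}
The function $\varphi(x)=(1-x^2/R^2)_+^3$ is $C^2$. It satisfies $\varphi''\gs-6/R^2$ everywhere, and $\varphi''(x)\gs0$ for $|x|\gs R/\sqrt5$. If $|x|\gs0.7R$, then $\varphi$ is convex on $[x-r,x+r]$. Otherwise $\varphi(x)\gs1/8$. In both cases,
\[ \tfrac12\min_{[x-r,x+r]}\varphi''\gs-24\varphi(x)/R^2. \]
By Itô's formula, $\exp(24\Var(M_u)/R^2)\varphi(M_u)$ is a bounded submartingale starting from $1$. Stop it when $M$ first leaves $(-R,R)$, at which time it vanishes, and take expectations at time $h$.
\end{proof}

\subsection{Lévy processes and symmetric integrals}

When $f=1$, we have $\E[e^{uX_h^r}]=e^{h\Lambda_r(u)}$, where
\[ \Lambda_r(u)=b_ru+\frac{\sigma^2u^2}2+\int_{|x|\ls r}(e^{ux}-1-ux)\,\nu(\dd x),\qquad b_r=b+\int x\big(\one_{|x|\ls r}-\one_{|x|\ls1}\big)\nu(\dd x). \]

\begin{de}[Rate function]
For $h,r>0$, let
\[ \Theta(h,r)=h\Psi(r)+\Xi(h,r),\qquad\text{where}\qquad\Xi(h,r)=\sup_{u\in\R}\big\{-h\Lambda_r(u)-r|u|\big\}\in[0,\infty]. \]
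\end{de}

The term $\Xi$ is the cost of working against the truncated drift. Since $\Lambda_r(u)\gs b_ru$, it vanishes when $h|b_r|\ls r$, and in particular when $X$ is symmetric.

\begin{prop}\label{prop:levy}
If $f=1$, then
\[ \Theta(h,r)\ls101\,\Phi((0,h],r)+4\qquad\text{and}\qquad\Phi((0,h],10r)\ls12\,\Theta(h,r). \]
\end{prop}

\begin{proof}
We drop the arguments of $g$, $k$ and $\Xi$, so that $\Theta=g+k+\Xi$. Chernoff's bound gives $\Pb(|X^r_h|\ls r)\ls e^{-\Xi}$. Hence $g+\Xi\ls\Phi((0,h],r)$, and Lemma \ref{lem:lower} completes the first inequality.

For the second one, assume that $\Xi<\infty$. If $h|b_r|\ls2r$, let $u=0$. If $hb_r>2r$, choose $u<0$ with $h\Lambda_r'(u)=2r$. Such a $u$ exists, for otherwise $-h\Lambda_r(u)\gs2r|u|$ for all $u<0$, and $\Xi$ would be infinite. If $hb_r<-2r$, choose in the same way $u>0$ with $h\Lambda'_r(u)=-2r$. Put
\[ H=h\big(u\Lambda_r'(u)-\Lambda_r(u)\big)=\frac{h\sigma^2u^2}2+h\int_{|x|\ls r}(uxe^{ux}-e^{ux}+1)\,\nu(\dd x)\gs0. \]
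In all three cases, $h|\Lambda'_r(u)|\ls2r$ and $H+r|u|\ls\Xi$.

Let $\widetilde\Pb$ have density $e^{uX_h^r-h\Lambda_r(u)}$ with respect to $\Pb$. Under $\widetilde\Pb$, the process $M_t=X^r_t-t\Lambda'_r(u)$ is a centered Lévy process on $[0,h]$ with jumps bounded by $r$. Since $e^y\ls e^2+(ye^y-e^y+1)$ for all $y$, its variance at time $h$ satisfies
\[ h\Lambda_r''(u)\ls r^2(e^2k+H). \]
By Lemma \ref{lem:confine}, the event $G=\{\sup_{[0,h]}|M|\ls4r\}$ has $\widetilde\Pb(G)\gs\exp(-\frac32(e^2k+\Xi))$. On $G$, the oscillation of $X^r$ is at most $10r$, and $\dd\Pb/\dd\widetilde\Pb=e^{-uM_h-H}\gs e^{-4\Xi}$. Requiring also that no jump be removed, we get
\[ \Phi((0,h],10r)\ls g+4\Xi+\tfrac32(e^2k+\Xi)\ls12\,\Theta(h,r).\qedhere \]
\end{proof}

For symmetric integrals, changing $r$ removes the multiplicative constants altogether. This is what will make the dimension formula exact.

\begin{prop}\label{prop:symmetric}
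If $X$ is symmetric, then for all $f$, $I$, $r$ and all $A\gs10$,
\[ \Phi(I,10r)\ls\int_I\Psi\Big(\frac r{|f(u)|}\Big)\dd u\qquad\text{and}\qquad\int_I\Psi\Big(\frac{Ar}{|f(u)|}\Big)\dd u\ls\Phi(I,r)+\frac4{A^2}. \]
\end{prop}

\begin{proof}
The process $Y^r$ is centered. Lemma \ref{lem:confine} with $R=5r$ gives $\Phi(I,10r)\ls g(I,r)+k(I,r)$, which is the first inequality by (\ref{eq:gk}). The integral in the second one is at most $g(I,r)+k(I,r)/A^2$. Since $k/A^2\ls(k-4)_+/100+4/A^2$, Lemma \ref{lem:lower} concludes.
\end{proof}

\section{Slow points and differentiability}\label{sec:slow}

We fix a modulus $w$. In Sections \ref{subsec:sheet} to \ref{subsec:diff}, we take $f=1$, so that $Y=X$.

\subsection{A zero-full law for set-indexed Lévy processes}\label{subsec:sheet}

For $c>0$, let
\[ \Phi_n(c)=\Phi\big((0,2^{-n}]^N,cw_n\big)\qquad\text{and}\qquad\lambda(c)=\M(\Phi_n(c)). \]
We say that a subset of $\R^N$ has \emph{full dimension} if its intersection with every nonempty open set has dimension $N$.

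\begin{theo}\label{theo:sheet}
The following holds with probability one.
\begin{enumerate}
\item If $\lambda(c)<\infty$ for some $c$, then $\Sl_w$ has full dimension. Otherwise $\ell_w(t)=\infty$ for all $t$.
\item If $\lambda(c)=0$ for all $c$, then $\Sl_w^0$ has full dimension. Otherwise $\ell_w(t)\gs c_0$ for all $t$, where $c_0>0$ is deterministic.
\end{enumerate}
For $N=1$, the two lower bounds remain true if $\ell_w(t)$ is replaced by the upper limit of $|X_{t+h}-X_t|/w(|h|)$ as $h\to0^+$, or as $h\to0^-$.
\end{theo}

\begin{proof}
By stationarity, it is enough to work in $U$. If a cube has oscillation at most $r$, so do its $2^N$ children, which are independent. Since $w_n\ls2^{\gamma_1}w_{n+1}$, we get $\Phi_{n+1}(2^{\gamma_1}c)\ls2^{-N}\Phi_n(c)$, and thus
\begin{equation}\label{eq:scaling}
\lambda(2^{\gamma_1}c)\ls2^{-N}\lambda(c).
\end{equation}

\emph{Existence.} Given positive numbers $c_n$, apply Corollary \ref{cor:product} to the events $\{O_n(t)\ls c_nw_n\}$, for which $x_n=(6^N-3^N)\Phi_n(c_n)$. By Lemma \ref{lem:shell}, and since $\Pi$ is countable, the set $\{t:\ell_w(t)\ls K\limsup_nc_n\}$ has dimension at least
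\[ N-6^N\,\M(\Phi_n(c_n))/\log2 \]
in every cell. If $\lambda$ is finite somewhere, then $\lambda(c)\to0$ as $c\to\infty$ by (\ref{eq:scaling}). Taking $c_n=c$ large shows that $\Sl_w$ has full dimension.

If $\lambda$ vanishes identically, choose $n_1<n_2<\cdots$ such that $\sum_{j=n_k}^n\Phi_j(1/k)\ls2^{-k}n$ for all $n\gs n_k$. Put $c_n=1/k$ for $n_k\ls n<n_{k+1}$. Then $c_n\to0$ and $\M(\Phi_n(c_n))=0$, so $\Sl^0_w$ has full dimension.

\emph{Nonexistence.} Select one cube in each shell, and apply Corollary \ref{cor:product} to the event that this cube has oscillation at most $cw_n$. If $\lambda(c)>N\log2$, the resulting set is empty. It contains every $t\in U$ with $\ell_w(t)<4^{-\gamma_1}c$, by the inclusion $S(C_n(t))\subseteq B(t,2^{2-n})$.

If $\lambda$ is identically infinite, this applies to every $c$. If $\lambda$ is positive somewhere, it applies to some small $c$ by (\ref{eq:scaling}). For $N=1$, each shell contains an interval on each side of $t$. Selecting the one on the relevant side gives the one-sided statements, with $4^{-\gamma_1}c/2$ in place of $4^{-\gamma_1}c$.
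\end{proof}

\subsection{The one-dimensional case}

For $N=1$, the criterion can be read from the triplet. Let
\[ \theta(c)=\M\big(\Theta(2^{-n},cw_n)\big). \]

\begin{theo}[Slow points of Lévy processes]\label{theo:line}
Let $X$ be any real Lévy process. Theorem \ref{theo:sheet} holds with $\theta$ in place of $\lambda$. In particular, almost surely,
\[ \Sl_w\neq\varnothing\iff\theta(c)<\infty\text{ for some }c,\qquad\qquad\Sl_w^0\neq\varnothing\iff\theta(c)=0\text{ for all }c. \]
If $X$ is symmetric, these two conditions say that $\int_\eps^1\Psi(w(h))\,\dd h$ is $\bigO(\log(1/\eps))$ and $o(\log(1/\eps))$ respectively.
\end{theo}

\begin{proof}
The definition of $\Theta$ gives $\Theta(h,r)\ls2^{-j}\Theta(2^jh,r)$ for $j\in\N$. Also $w_n\gs2^{-j\gamma_1}w_{n-j}$. So Proposition \ref{prop:levy} yields
\[ \lambda(10c)\ls12\,\theta(c)\qquad\text{and}\qquad\theta(c)\ls2^{-j}\big(101\,\lambda(2^{-j\gamma_1}c)+4\big). \]
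Taking $j=0$, we see that $\lambda$ is finite somewhere if and only if $\theta$ is. Letting $j\to\infty$, we see that $\lambda$ vanishes identically if and only if $\theta$ does.

The function $\Psi$ is nonincreasing and $r^2\Psi(r)$ is nondecreasing. For each fixed $c$, it follows that
\begin{equation}\label{eq:sum}
\sum_{j=1}^n2^{-j}\Psi(cw_j)\asymp\int_{2^{-n}}^1\Psi(w(h))\,\dd h,
\end{equation}
where $\asymp$ means equality up to bounded factors. This gives the symmetric case, where $\Xi=0$.
\end{proof}

For power moduli, the integral is governed by $J_\beta(\eps)=\int_{\eps<|x|\ls1}|x|^\beta\nu(\dd x)$.

\begin{lem}\label{lem:power}
Let $0<\beta<2$. Then $\int_\eps^1\Psi(h^{1/\beta})\,\dd h=\bigO(\log(1/\eps))$ if and only if $\sigma=0$ and $J_\beta(\eps)=\bigO(\log(1/\eps))$. The same holds with $o$ in place of $\bigO$.
\end{lem}

\begin{proof}
Let $\delta=\eps^{1/\beta}$ be small. The Gaussian term contributes a quantity of order $\sigma^2\delta^{\beta-2}$. The integral $\int_\eps^1(1\wedge x^2h^{-2/\beta})\,\dd h$ is at most $1$ for $|x|>1/2$, of order $|x|^\beta$ for $\delta<|x|\ls1/2$, and $\bigO(x^2\delta^{\beta-2})$ for $|x|\ls\delta$. It remains to observe that
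\[ \delta^{\beta-2}\int_{|x|\ls\delta}x^2\nu(\dd x)\ls\sum_{i\gs0}2^{-i(2-\beta)}J_\beta(2^{-i-1}\delta), \]
which is $\bigO(\log(1/\delta))$, or $o(\log(1/\delta))$, as soon as $J_\beta(\delta)$ is.
\end{proof}

\subsection{Differentiability}\label{subsec:diff}

For $a\in\R$, let $\Theta_a$ be the rate function of the process $X_t-at$, whose triplet is $(b-a,\sigma^2,\nu)$. Call $a$ an \emph{admissible slope} if
\begin{equation}\label{eq:admissible}
\forall c>0,\quad\M\big(\Theta_a(2^{-n},c2^{-n})\big)=0.
\end{equation}

\begin{theo}[Differentiability of Lévy processes]\label{theo:diff}
A real Lévy process has at most one admissible slope.
\begin{enumerate}
\item If it has none, then almost surely $X$ has no finite one-sided derivative at any point.
\item If $a$ is admissible, then almost surely the set of points where $X$ is differentiable has full dimension, and every finite one-sided derivative of $X$ is equal to $a$.
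\end{enumerate}
\end{theo}

\begin{proof}
Take $w(h)=h$, and let $\lambda_a$ be the function $\lambda$ of the process $X_t-at$. By the proof of Theorem \ref{theo:line}, $a$ is admissible if and only if $\lambda_a$ vanishes identically.

Let $a\neq a'$ and $c<|a-a'|/2$. The events $\{|X_h-ah|\ls ch\}$ and $\{|X_h-a'h|\ls ch\}$ are disjoint, so one of them has probability at most $1/2$. Hence $\lambda_a(c)+\lambda_{a'}(c)\gs\log2$, which proves uniqueness.

If $a$ is admissible, the set $\Sl_w^0$ of $X_t-at$ has full dimension by Theorem \ref{theo:sheet}. This is the set where $X'(t)=a$.

If $a$ is not admissible, the one-sided part of the same theorem gives a deterministic $c_a>0$ such that, almost surely, no one-sided derivative of $X$ lies in $(a-c_a,a+c_a)$. Countably many of these intervals cover the set of slopes that are not admissible. So, almost surely, every finite one-sided derivative is admissible.
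\end{proof}

\begin{cor}\label{cor:diff}
If $X$ has points of differentiability with positive probability, then
\begin{equation}\label{eq:diff}
\sigma=0\qquad\text{and}\qquad\int_{\eps<|x|\ls1}|x|\,\nu(\dd x)=o\big(\log(1/\eps)\big),
\end{equation}
and moreover $\liminf_{r\to0^+}|b_r|<\infty$. If $b_r$ has a finite limit $a$ as $r\to0^+$, for instance if $X$ is symmetric, then (\ref{eq:diff}) is also sufficient and $a$ is the admissible slope.
\end{cor}

\begin{proof}
By (\ref{eq:sum}) and Lemma \ref{lem:power}, condition (\ref{eq:diff}) says that $\M(2^{-n}\Psi(c2^{-n}))=0$ for all $c$. So it is necessary. If $b_r\to a$, the drift term of $\Theta_a(h,ch)$ vanishes for small $h$, so it is also sufficient.

Finally, let $a$ be admissible. Then $\Theta_a(h,h)\ls1$ for arbitrarily small $h$. Take $u=\pm1/h$ in the definition of the drift term, and use $e^y-1-y\ls y^2$ for $|y|\ls1$. This shows that the drift term is at least $|b_h-a|-h\Psi(h)-1$. Hence $|b_h-a|\ls2$ for those $h$.
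\end{proof}

In particular, a Lévy process of unbounded variation whose jumps all have the same sign is nowhere differentiable, since then $\sigma\neq0$ or $|b_r|\to\infty$.

\subsection{Slow points of $Y=\int_.f\,\dd X$}

We return to a general integrand, with $N=1$. For a dyadic interval $I\subseteq(0,1]$ and $c>0$, let
\[ \Gamma_c(I)=\int_{(-1,2]\setminus V(I)}\Psi\Big(\frac{c\,w(d(u,I))}{|f(u)|}\Big)\dd u. \]
For $E\subseteq(0,1]$, let $s_c(E)$ be the supremum of those $s\in\R$ for which
\[ \inf\Big\{\sum_i|I_i|^se^{-\Gamma_c(I_i)}:E\subseteq\bigcup_iI_i,\ I_i\subseteq(0,1]\text{ dyadic}\Big\}>0, \]
and let $s(E)=\sup_{c>0}s_c(E)$.

\begin{theo}\label{theo:integral}
Let $X$ be symmetric, let $f$ be any locally integrable function in the sense of Section \ref{sec:frame}, and let $E\subseteq(0,1]$ be a Borel set. Almost surely, $E\cap\Sl_w=\varnothing$ if $s(E)<0$, and
\[ \dim(E\cap\Sl_w)=s(E)\qquad\text{if }s(E)\gs0. \]
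\end{theo}

\begin{proof}
Fix $c$ and use the coding $\xi_{C_n(t)}=\one\{O_n(t)\ls cw_n\}$. Let $\PP_c^1=E\times\{(1,1,\dots)\}$, and let $\PP_c$ be the tail set in which the symbols are only eventually equal to $1$.

Let $v$ be the pattern $(I;1,\dots,1)$ with $I\in\D_n$. The shells of the ancestors of $I$, including $I$ itself, partition $(-1,2]\setminus V(I)$. On the shell of generation $j$, we have $w_j\ls w(d(u,I))\ls4^{\gamma_1}w_j$. Apply Proposition \ref{prop:symmetric} to the three intervals of each shell. With $c'=4^{-\gamma_1}c/10$ and any $A\gs10$, this gives
\[ e^{-\Gamma_{c'}(I)}\ls p(v)\ls e^{-\Gamma_{Ac}(I)+12n/A^2}. \]
Hence $s_{c'}(E)\ls\Dim\PP^1_c\ls s_{Ac}(E)+12/(A^2\log2)$. Letting $A\to\infty$, we obtain
\[ s_{c'}(E)\ls\Dim\PP_c^1\ls s(E). \]

Every point of $E\cap\Sl_w$ belongs to the random set defined by $\PP^1_c$ for some integer $c$. The upper bound of Theorem \ref{theo:main} does not require the tail property. It gives the emptiness statement and the inequality $\dim(E\cap\Sl_w)\ls s(E)$.

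Conversely, by Lemma \ref{lem:shell}, the local set defined by $\PP_c$ is contained in $(E\cap\Sl_w)\cup\Pi$. Its dimension is at least $\Dim\PP_c\gs\Dim\PP_c^1\gs s_{c'}(E)$. Since $s_c(E)$ is nondecreasing in $c$, it remains to let $c\to\infty$.
\end{proof}

\subsection{Examples and applications}

For stable noise, Theorem \ref{theo:integral} reduces to a statement about a deterministic set.

\begin{cor}[Stable integrals]
Let $X$ be a nonzero symmetric $\beta$-stable process, with $0<\beta\ls2$, and let
\[ E_w=\Big\{t\in(0,1]:\int_{\eps<|u-t|<1}\frac{|f(u)|^\beta}{w(|u-t|)^\beta}\,\dd u=\bigO\big(\log(1/\eps)\big)\Big\}. \]
Almost surely, $\Sl_w\cap(0,1]$ is contained in $E_w$ and has the same dimension.
\end{cor}

\begin{proof}
Here $\Psi(r)$ is proportional to $r^{-\beta}$, so $\Gamma_c=c^{-\beta}\Gamma_1$. The set $E_w$ is the union over $k\in\N$ of the sets $E_k=\{t:\Gamma_1(C_n(t))\ls kn\text{ for all }n\}$. If $I$ meets $E_k$, then $e^{-\Gamma_c(I)}\gs|I|^{kc^{-\beta}/\log2}$. Letting $c\to\infty$ gives $s(E_k)=\dim E_k$ whenever $E_k\neq\varnothing$.

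For all $c$, $k$ and $n_0$, the complement of $E_w$ is covered by the intervals $I\in\D_n$ with $n\gs n_0$ and $\Gamma_c(I)\gs kn$. Their total weight is at most $\sum_{n\gs n_0}2^{(1-s)n}e^{-kn}$. Hence $s((0,1]\setminus E_w)=-\infty$.
\end{proof}

\begin{exs}\
\begin{enumerate}[$\diamond$]
\item (Zeros of the integrand). In the corollary, take $|f(u)|\ls d(u,Z)^\alpha$, where $\alpha>0$ and $Z\subseteq(0,1]$ is compact. Then $Z\subseteq E_w$ for $w(h)=h^{1/\beta+\alpha}$. So the exponent $1/\beta+\alpha$ of \cite{HH} is attained as a true Hölder bound on a set of dimension at least $\dim Z$.

\item (The top of the spectrum). Let $X$ be symmetric with $\sigma=0$ and Blumenthal-Getoor index $\beta\in(0,2)$. Its largest Hölder exponent is $1/\beta$ \cite{Ja,Ba}. By Theorem \ref{theo:line} and Lemma \ref{lem:power}, there is a point where $X_{t+h}-X_t=\bigO(|h|^{1/\beta})$ if and only if $J_\beta(\eps)=\bigO(\log(1/\eps))$.

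\item (Around the Cauchy process). Let $b=\sigma=0$ and $\nu(\dd x)=x^{-2}(\log(1/|x|))^{-\delta}\one_{|x|\ls1/2}\,\dd x$, with $\delta\ls1$. All these processes have index $1$ and unbounded variation. For $\delta<0$, there is no point where $X$ is Lipschitz. For $\delta=0$, there are Lipschitz points but no point of differentiability. For $0<\delta\ls1$, the derivative exists and vanishes on a set of full dimension. This set is Lebesgue-null by Rogozin's theorem \cite{Ro}.

\item (Sheets). Let $X$ be a nonzero symmetric $\beta$-stable sheet on $\R^N$, with $0<\beta\ls2$, and let $w(h)=h^{N/\beta}$. By scaling, $\Phi_n(c)$ does not depend on $n$. It is finite for large $c$ and positive for small $c$. So $\Sl_w$ has full dimension and $\ell_w$ is bounded away from $0$. For $N=1$ and $\beta=2$, we recover the theorems of Kahane and Dvoretzky.

\item (An arbitrary Borel condition). Let $X$ be a Brownian motion and let $\xi_C=\one\{\Delta X_{S(C)}>0\}$, so that $p(v)=2^{-|v|}$. Let $B\subseteq\{0,1\}^{\N}$ be any Borel set invariant under changes of finitely many digits. Then $\dim\{t:\xi(t)\in B\}=\dim B$ almost surely, where $B$ has the usual dyadic metric. Indeed, a covering of $B$ by cylinders gives a covering of $U\times B$ with the same weight. Conversely, the product of the Lebesgue measure and a Frostman measure on $B$ satisfies (\ref{eq:frostman}).
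\end{enumerate}
\end{exs}

\begin{rem}
Two limits of these results should be noted. First, Proposition \ref{prop:local} and Theorem \ref{theo:main} give the dimension of the slow points with a prescribed constant for every $f$ and $X$ on the line, but as a variational formula which we do not evaluate in general. Second, for $N\gs2$ we treat increments over boxes inside a small ball. The increments $Y_A-Y_{A'}$, which are also studied in \cite{HH}, depend on distant noise and are not covered.
\end{rem}

\end{document}
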